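\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\M{\mathcal{M}}
\def\K{\mathcal{K}}
\def\P{\mathcal{P}}
\def\i{\mathrm{i}}

\title[Integrable and nonintegrable unfoldings]{Integrable and nonintegrable unfoldings of codimension-two bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Bogoyavlenskij integrability of the standard unfoldings of the fold-Hopf and double-Hopf bifurcations, for which sufficient conditions for nonintegrability were known.
For the real fold-Hopf unfolding we determine all rationally integrable cases.
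We also determine all cases that are meromorphically integrable near the axis, unless the two exponents along the axis lie in an explicit set of Hausdorff dimension zero.
The list contains two infinite sequences and one sporadic case with rational first integrals, as well as families that are meromorphically but not rationally integrable.
For the double-Hopf unfolding with nonresonant frequencies, we remove the irrationality hypotheses from the known criterion and find integrable families.
\end{abstract}

\maketitle

\section{Introduction}

The usual two-parameter model of the fold-Hopf bifurcation \cite{Ku} is
\begin{equation}\label{fH}
\begin{split}
&\dot x_1=(\nu+\alpha x_3)x_1-(\omega+\beta x_3)x_2,\\
&\dot x_2=(\omega+\beta x_3)x_1+(\nu+\alpha x_3)x_2,\\
&\dot x_3=\mu+s(x_1^2+x_2^2)+x_3^2,
\end{split}
\end{equation}
and that of the double-Hopf bifurcation is
\begin{equation}\label{dH}
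\begin{aligned}
&\dot x_1=R_1x_1-\omega_1x_2,&&\dot x_2=\omega_1x_1+R_1x_2,\\
&\dot x_3=R_2x_3-\omega_2x_4,&&\dot x_4=\omega_2x_3+R_2x_4,
\end{aligned}
\end{equation}
where
\[
R_1=\nu+s(x_1^2+x_2^2)+\alpha(x_3^2+x_4^2),\qquad
R_2=\mu+\beta(x_1^2+x_2^2)-(x_3^2+x_4^2)
\]
and $s=\pm1$.
In bifurcation theory the parameters are real and the frequencies are positive.
Here the variables and parameters are complex unless stated otherwise.
We use the following notion from \cite{B}.

\begin{definition}
A holomorphic vector field $X$ on an $n$-dimensional domain is \emph{meromorphically integrable} if, for some $q\ge1$, there are commuting meromorphic vector fields $v_1=X,v_2,\dots,v_q$ and common meromorphic first integrals $F_1,\dots,F_{n-q}$ of them, with
$v_1\wedge\dots\wedge v_q\not\equiv0$ and $dF_1\wedge\dots\wedge dF_{n-q}\not\equiv0$.
It is \emph{rationally integrable} if all of these can be chosen rational.
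\end{definition}

``Near'' a complex line or plane means on some connected open neighbourhood of the whole line or plane.

Yagasaki \cite{Y18} proved that \eqref{fH} is nonintegrable for generic parameters and asked what happens for the others.
Acosta-Hum\'anez and Yagasaki enlarged his range by using higher variational equations and the Morales-Ramis theory \cite{AZ,MRS}.

\begin{theorem}[{\cite[Theorem~1.3]{AY}}]\label{old}
Let $\nu\ne0$. The system \eqref{fH} is not meromorphically integrable near the $x_3$-axis in the following cases:
\begin{enumerate}
\item[\rm(i)] $\mu\ne0$ and $\alpha\notin\Q$;
\item[\rm(ii)] $\mu\ne0$, $\nu/\sqrt{-\mu}\notin\Q$ and $2\alpha\notin\Z_{\le1}$;
\item[\rm(iii)] $\mu=0$ and $2\alpha\notin\Z_{\le1}$.
\end{enumerate}
\end{theorem}

The later papers \cite{Y22,Y23} concern the bifurcation point $\mu=\nu=0$.
They treat real-analytic integrability near the origin and truncations of higher order, and Theorem~\ref{old} appears to remain the best meromorphic result for \eqref{fH}.
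It leaves three questions.
\begin{itemize}
\item What happens when $\alpha$ and $\nu/\sqrt{-\mu}$ are both rational?
\item Is the restriction $2\alpha\notin\Z_{\le1}$ necessary?
\item What happens when $\nu=0$?
\end{itemize}

For $\mu\ne0$ put
\[
\lambda_\pm=\alpha\pm\nu/\sqrt{-\mu}.
\]
A \emph{Brjuno number} is a real irrational number whose continued fraction denominators satisfy $\sum q_n^{-1}\log q_{n+1}<\infty$.
Our first result lists integrable cases.

\begin{theorem}\label{suff}
The system \eqref{fH} is rationally integrable in the following cases:
\begin{enumerate}
\item[\rm(I1)] $\nu=0$ and $\alpha\in\Q\setminus\{1\}$;
\item[\rm(I2)] $\nu\ne0$ and $\alpha=1/2$;
\item[\rm(I3)] $\mu\ne0$ and $\{\lambda_+,\lambda_-\}$ is one of
\[
\{2,-1/k\},\qquad\{2,2/(2k-1)\}\quad(k\in\Z_{\ge2}),\qquad\{3,-1/3\}.
\]
\end{enumerate}
It is also meromorphically integrable near the $x_3$-axis in the following case:
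\begin{enumerate}
\item[\rm(I4)] $\nu\ne0$, $2\alpha\in\Z_{\le0}$, and either $\mu=0$, or $\lambda_+\notin[2\alpha,0]$, or $\lambda_+$ is a Brjuno number.
\end{enumerate}
\end{theorem}

The converse involves three exceptional conditions:
\begin{enumerate}
\item[(R)] $\mu\nu\ne0$, and $\lambda_+$, $\lambda_-$, $\i\beta$, $\i\omega/\sqrt{-\mu}$ are all rational;
\item[(E1)] $\mu\nu\ne0$, $2\alpha\in\Z_{<0}$, and $\lambda_+\in(2\alpha,0)$ is not a Brjuno number;
\item[(E2)] $\mu\ne0$, $2\alpha\in\Q_{<0}\setminus\Z$, and $\lambda_+$ or $\lambda_-$ lies in $\Z_{\ge2}$.
\end{enumerate}
Condition (R) never holds for real parameters with $\omega\ne0$.

\begin{theorem}\label{main}
Suppose that {\rm(R)} does not hold.
\begin{enumerate}
\item[\rm(i)] The system \eqref{fH} is rationally integrable if and only if one of {\rm(I1)--(I3)} holds.
\item[\rm(ii)] If neither {\rm(E1)} nor {\rm(E2)} holds, then \eqref{fH} is meromorphically integrable near the $x_3$-axis if and only if one of {\rm(I1)--(I4)} holds.
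\end{enumerate}
\end{theorem}

Theorem~\ref{main} contains Theorem~\ref{old}, and Theorem~\ref{suff} shows that no value with $2\alpha\in\Z_{\le1}$ can be added to its conditions (ii) and (iii).
In particular, $\alpha=1/2$ must be removed from the criterion of \cite{Y18} as quoted in \cite[Theorem~1.1]{AY}.
For real parameters with $\omega>0$, the rational classification is complete, and the meromorphic one is complete whenever $\mu\ge0$ or $\alpha\notin\Q_{<0}$.

We do not settle meromorphic integrability under (E1) or (E2).
The corresponding pairs $(\lambda_+,\lambda_-)$ form a set of Hausdorff dimension zero, because a real number that is not Brjuno is rational or Liouville.

For \eqref{dH} put $D=\nu(\beta s-1)-\mu(\alpha+1)$.
Call the frequencies \emph{nonresonant} if
\[
\i(m_1\omega_1+m_2\omega_2)\notin\Z\mu+\Z\nu\quad\text{for all }(m_1,m_2)\in\Z^2\setminus\{0\}.
\]
This holds for real parameters with $\omega_1/\omega_2$ irrational.
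We write $\N=\{1,2,\dots\}$.

\begin{theorem}\label{double}
Let $D\ne0$, and let $\Pi$ be the plane $x_1=x_2=0$.
\begin{enumerate}
\item[\rm(i)] Suppose that the frequencies are nonresonant and $\alpha\notin\Z_{\ge0}$. If $\mu\ne0$, suppose also that $\nu/\mu\notin\N$ and $-\alpha-1-\nu/\mu\notin\N$. Then \eqref{dH} is not meromorphically integrable near $\Pi$.
\item[\rm(ii)] Suppose that $\alpha\in\Z_{\ge0}$, and that $\mu=0$ or $\nu/\mu\notin[-\alpha,0]$. Then \eqref{dH} is meromorphically integrable near $\Pi$.
\end{enumerate}
The same holds near the plane $x_3=x_4=0$ after replacing $(\nu,\mu,\alpha,\beta s)$ by $(\mu,\nu,-\beta s,-\alpha)$.
\end{theorem}

Compared with \cite[Theorem~1.4]{AY}, part (i) allows $\nu/\mu$ and $\alpha$ to be both rational and drops the hypothesis $\beta\nu\ne\mu s$.
It assumes nonresonance, which \cite{AY} does not.
It also assumes $\nu/\mu\notin\N$, which cannot be omitted (Remark~\ref{counter}).

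Our proofs use neither differential Galois theory nor the results of \cite{AY}.
We reduce integrability to one linear equation, for an inverse integrating factor of a planar system.
Such factors are a classical tool \cite{GG}, and their three-dimensional analogues were applied to Hopf-zero points in \cite{AFGG}.
The planar system for \eqref{fH} is equivalent to a cubic Li\'enard equation with linear damping.
The invariant curves of Li\'enard equations have been studied through expansions at infinity \cite{De}, and we claim no priority for the individual explicit integrals below.
The mechanism behind (I4) is related to the monodromy argument of Christopher and Rousseau \cite{CR} for Lotka-Volterra saddles.
Combot \cite{Co} proved a general converse to the Ayoul-Zung theorem on finite coverings of a neighbourhood of an orbit.
Here we need single-valued objects that extend over the equilibria.

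Section~2 carries out the reduction, and Section~3 analyses the linear equation.
Theorems~\ref{suff} and \ref{main} are proved in Section~4, and Theorem~\ref{double} in Section~5.

\section{Reduction to a linear equation on the plane}

Put $z=x_1+\i x_2$, $w=s(x_1-\i x_2)$, $u=zw$, $y=x_3$ and
\[
p(y)=y^2+\mu,\qquad \ell(y)=2(\nu+\alpha y),\qquad J=z\partial_z-w\partial_w.
\]
The vector field of \eqref{fH} is
\[
X=\tfrac12\ell\,(z\partial_z+w\partial_w)+\i(\omega+\beta y)J+(p+u)\partial_y.
\]
It commutes with $J$ and acts on functions of $(u,y)$ as
\[
X_0=\ell u\,\partial_u+(p+u)\partial_y .
\]
The line $L=\{u=0\}$ is invariant under $X_0$.
We study the equation
\begin{equation}\label{V}
X_0V=p'V.
\end{equation}
For $V\ne0$ it says that the form
\begin{equation}\label{sigma}
\sigma=\frac1V\Bigl(\ell\,dy-(p+u)\frac{du}u\Bigr)
\end{equation}
is closed. On $\C^3$ the kernel of $\sigma$ is spanned by $X$ and $J$.

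When $\mu\ne0$ we always rescale the variables and time so that $\mu=-1$.
This divides $\nu$ and $\omega$ by $\sqrt{-\mu}$.
Then $\lambda_\pm=\alpha\pm\nu$ is the residue of $\ell/p$ at $y=\pm1$, and it is also the ratio of the eigenvalues of $X_0$ at $(0,\pm1)$.
Changing the sign of $\sqrt{-\mu}$ exchanges $\lambda_+$ and $\lambda_-$.

We use two standard facts about planar vector fields (see \cite{GG,IY}).
\begin{enumerate}
\item[(F1)] If $G\ne0$ is meromorphic and $X_0G/G$ is holomorphic, then every irreducible factor of $G$ defines an invariant curve.
\item[(F2)] Suppose that an isolated equilibrium has eigenvalues $\rho_1\ne0$ and $\rho_2$ with $\rho_2/\rho_1\notin\Q_{>0}$. Then exactly two irreducible formal invariant curves pass through it. They are smooth and tangent to the two eigendirections.
\end{enumerate}
Give $y$ degree $1$ and $u$ degree $2$.
Since $X_0$ raises degrees by at most one, the cofactor $K=X_0f/f$ of an invariant polynomial $f$ is a polynomial in $y$ alone, of degree at most one.
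Restriction to $L$ gives
\begin{equation}\label{cof}
p\,\partial_yf(0,y)=K(y)f(0,y).
\end{equation}

\begin{lemma}\label{build}
The system \eqref{fH} is meromorphically integrable near the axis if
\begin{enumerate}
\item[\rm(i)] $X_0$ has a nonconstant meromorphic first integral near $L$, or
\item[\rm(ii)] $\nu\ne0$ and \eqref{V} has a nonzero meromorphic solution near $L$.
\end{enumerate}
If the function in question is rational, then \eqref{fH} is rationally integrable.
\end{lemma}

\begin{proof}
In case (i), use $X$, $J$ and the first integral.
In case (ii), consider the closed forms
\[
\sigma,\qquad
\tau=\frac1{2\nu}\Bigl(\frac{du}u-\alpha\frac{dV}V\Bigr),\qquad
\frac{dz}z-\frac{du}{2u}-\i\omega\tau-\frac{\i\beta}2\frac{dV}V.
\]
Their values are $0,1,0$ on $X$ and $0,0,1$ on $J$.
Since $\sigma\ne0$, they form a coframe.
The dual frame contains $X$, and it commutes because the forms are closed.
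\end{proof}

Conversely, an integrable system in any dimension determines a nonzero meromorphic volume form $\varrho$ by
\begin{equation}\label{vol}
\iota_{v_1\wedge\dots\wedge v_q}\varrho=dF_1\wedge\dots\wedge dF_{n-q}.
\end{equation}
Indeed, for any volume form the two sides are decomposable with the same kernel.
Every $v_j$ preserves $\varrho$.
For \eqref{fH}, writing $\varrho=dz\wedge dw\wedge dy/(uW)$ gives
\begin{equation}\label{W}
XW=p'W.
\end{equation}

To remove the angular dependence of $W$, let $\M$ be the field of meromorphic functions of $y\in\C$, and let $\K=\M((z))((w))$.
A function meromorphic near the axis has an expansion in $\K$, obtained by dividing local Taylor series.
Give $z^aw^b$ the \emph{weight} $a-b$.
The component of weight $m$ of an element of $\K$ lies in $z^m\M((u))$, and $J$ multiplies it by $m$.

A meromorphic function $G$ near the axis with $JG=0$ is a meromorphic function of $(u,y)$ near $L$.
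To see this, write locally $G=P/Q$ with $P,Q$ holomorphic.
Then $G=P_m/Q_m$ for any nonzero weight component $Q_m$ of $Q$.

Since $X$ preserves weights, each component of a solution of $XG=jp'G$ is again a solution.
The lowest term $f(y)z^aw^b$ of a nonzero component satisfies
\begin{equation}\label{lead}
pf'+\bigl(\tfrac12(a+b)\ell+\i(a-b)(\omega+\beta y)-jp'\bigr)f=0.
\end{equation}

\begin{lemma}\label{dep}
Suppose that every first integral of $X_0$ in $\M((u))$ is constant.
Then any two first integrals $F,G\in\K$ of $X$ satisfy $dF\wedge dG=0$.
Moreover, $JF\ne0$ unless $F$ is constant.
\end{lemma}

\begin{proof}
The components of weight zero are constant, which gives the second claim.
If $F_m$ and $G_n$ are nonzero components with $m\ne0$, then $G_n^m/F_m^n$ has weight zero and is therefore constant.
So $dF_m\wedge dG_n=0$ for all $m,n$.
\end{proof}

\begin{proposition}\label{reduce}
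Suppose that $\nu\ne0$, that {\rm(R)} fails, and that \eqref{fH} is meromorphically integrable near the axis.
Then \eqref{V} has a solution $V\in\M((u))\setminus\{0\}$ such that $uV_u/V$ is meromorphic near $L$. In addition:
\begin{enumerate}
\item[\rm(i)] if $\mu\ne0$ and $\lambda_\pm\in\Q$, then $V$ is meromorphic near $L$;
\item[\rm(ii)] if \eqref{fH} is rationally integrable and $\alpha\in\Q$, then $V$ can be chosen rational.
\end{enumerate}
\end{proposition}

\begin{proof}
If $JW=0$, then $V=W$ has all the required properties.

Suppose first that $\mu=-1$ and $\lambda_\pm\in\Q$.
Apply \eqref{lead} to a nonzero component of $W$.
Taking residues of $f'/f$ gives
\[
(a+b)\lambda_\pm+\i(a-b)(\beta\pm\omega)\in2\Z.
\]
Since (R) fails, $a=b$. Hence $JW=0$.

In all other cases $\ell/p$ has a double pole or an irrational residue.
Then \eqref{lead} has no nonzero meromorphic solution with $a=b\ne0$.
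So every nonzero solution of $X_0G=jp'G$ in $\M((u))$, $j\in\Z$, has the form $cp^j+O(u)$ with $c\ne0$.
Taking $j=0$ and subtracting $c$, we see that Lemma~\ref{dep} applies.

Suppose that $X$ has no nonconstant meromorphic first integral.
Then $q=3$, and the coefficients in $J=\sum c_jv_j$ are first integrals, hence constants.
So $J$ preserves $\varrho$, and again $JW=0$.

Otherwise let $F$ be a nonconstant meromorphic first integral.
Choose nonzero components $F_m$ and $W_n$ with $m\ne0$.
Then $W_n^m/F_m^n=cV^m$ for some $V=p+O(u)\in\M[[u]]$, and $V$ solves \eqref{V}.
The vector field
\[
Z=(JF)\,w\partial_w-(w\partial_wF)\,J
\]
annihilates $F$.
By Lemma~\ref{dep} it also annihilates the first integral $W/V$.
Since $ZV=(JF)uV_u$, we get
\[
\frac{uV_u}V=\frac{ZW}{W\,JF},
\]
which is meromorphic and $J$-invariant.

It remains to prove (ii) in this last case, with $F$ and $W$ rational.
Take $F_m$ and $W_n$ instead from the expansions in $\C(u,y)((z))$, whose terms are again solutions.
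Then $V^m$ is rational and is not divisible by $u$.
Let $f$ be one of its irreducible factors.
If $f(0,y)$ were constant, then \eqref{cof} would make $f$ a first integral, which is impossible.
So $f$ vanishes at an equilibrium $(0,y_*)$.

As $\alpha\in\Q$, either $\mu=0$ or both $\lambda_\pm$ are irrational, so (F2) applies at $(0,y_*)$.
Thus $f(0,y)$ has a simple zero at $y_*$, and no other factor vanishes there.
Since $V^m(0,y)=p^m$, the exponent of $f$ in $V^m$ is a multiple of $m$.
Hence $V$ is rational.
\end{proof}

\section{Solutions of the linear equation}

\subsection{Expansion along the invariant line}

For $V=\sum_{k\ge\kappa}V_k(y)u^k$ with $V_\kappa\ne0$, equation \eqref{V} reads
\begin{equation}\label{rec}
T_kV_k=-V_{k-1}',\qquad T_k=p\,\partial_y+k\ell-p'.
\end{equation}
The operator $T_k$ is singular only at the roots of $p$ and at infinity, where the singularity is regular.
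By induction, if all $V_k$ lie in $\M$, then they are rational with poles only at the roots of $p$.
Comparing leading terms at infinity gives
\begin{equation}\label{deg}
\deg V_k\le\deg V_{k-1}-2\quad\text{or}\quad\deg V_k=2-2\alpha k,
\end{equation}
where $\deg0=-\infty$.

\begin{lemma}\label{first}
Let $\nu\ne0$, and suppose that \eqref{V} has a nonzero solution in $\M((u))$.
Then either $2\alpha\in\Z_{\le1}$, or $\mu\ne0$ and one of $\lambda_\pm$ lies in $\Z_{\ge2}$.
\end{lemma}

\begin{proof}
If $\kappa=1$, then $V_1'/V_1=(p'-\ell)/p$, so $\mu\ne0$ and $\lambda_\pm\in\Z$.
These two integers are distinct.
If both are at most $1$, then their sum $2\alpha$ is at most $1$.

Let $\kappa\ne1$.
By \eqref{rec} for $k=\kappa$ and $k=\kappa+1$, the rational function $\chi=pV_{\kappa+1}/V_\kappa-\kappa$ satisfies
\[
p\chi'+(\ell-p')\chi=(\kappa-1)p'.
\]
Evaluating at $y=0$ shows that $\chi$ is not constant.
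A finite pole of order $d$ can occur only if $\mu\ne0$, at $y=\pm1$, and with $\lambda_\pm=d+1$.
If $\chi$ is a polynomial of degree $d\ge1$, then $2\alpha=2-d$.
\end{proof}

The second alternative of Lemma~\ref{first} requires a global argument.
The next lemma is in the spirit of the rationality theorem for formal functions \cite{HM}, and its proof adapts the Hankel determinant method of Borel and Dwork \cite{Dw}.
We use Kronecker's criterion \cite{Sa}: a power series $\sum G_ku^k$ over a field is rational if $H_N=\det(G_{a+b})_{0\le a,b\le N}$ vanishes for all large $N$.

\begin{lemma}\label{hankel}
Let $G=\sum G_k(y)u^k$ be meromorphic near $L$.
Suppose that every $G_k$ is rational with poles only at $\pm1$, and that $\deg G_k\le C-\varepsilon k$ for some constants $C$ and $\varepsilon>0$.
Then $G$ is rational.
\end{lemma}

\begin{proof}
After multiplying by a power of $u$, we may assume $G_k=0$ for $k<0$.
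By Weierstrass preparation at $(0,1)$, we can write $G=P/Q$, where $P=\sum P_ku^k$ is holomorphic and $Q=\sum_{r=0}^dq_r(y)u^r$ has holomorphic coefficients with $q_0\not\equiv0$.
In particular, the pole of $G_k$ at $1$ has order $O(k+1)$.

For each $b\ge d$, replace column $b$ of the Hankel matrix by the sum over $r$ of $q_r$ times the original column $b-r$.
This multiplies $H_N$ by $q_0^{N+1-d}$, and the new entries $P_{a+b}$ are holomorphic.
The entries of the other $d$ columns have poles of order $O(N)$.
Hence the pole of $H_N$ at $1$ has order $O(N)$, and the same holds at $-1$.

On the other hand, $\deg H_N\le C(N+1)-\varepsilon N(N+1)$.
So $H_N=0$ for large $N$, and Kronecker's criterion over $\C(y)$ applies.
\end{proof}

\subsection{Expansion at infinity}

Put $v=u/y^2$, $v_0=\alpha-1$ and $g=u-v_0y^2$.
Splitting $X_0$ by degree gives
\[
X_0=X_\infty+2\nu u\partial_u+\mu\partial_y,\qquad
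X_\infty=2\alpha yu\,\partial_u+(y^2+u)\partial_y.
\]
The irreducible quasi-homogeneous polynomials are, up to constants, $y$ and $u-cy^2$.
Among them only $u$ and $g$ are invariant under $X_\infty$, with cofactors $2\alpha y$ and $2y$.
Therefore, if a rational function $f\ne0$ satisfies $X_0f=(k_1y+k_0)f$, its part of top degree is
\begin{equation}\label{top}
cu^ag^b\quad\text{with}\quad a,b\in\Z,\qquad2(\alpha a+b)=k_1.
\end{equation}
We also have
\[
X_\infty\bigl(\chi(v)/y\bigr)=\mathcal L\chi:=2v(v_0-v)\chi'-(1+v)\chi.
\]
If $V=cu^ag^b\,(1+\chi(v)/y+\cdots)$ solves \eqref{V}, then the terms of second highest degree give
\begin{equation}\label{next}
\mathcal L\chi=-2\nu\Bigl(a+\frac{bv}{v-v_0}\Bigr).
\end{equation}
Let
\[
\mathcal A=\Bigl\{1-\frac1{2k}:k\in\N\Bigr\}\cup\Bigl\{\frac{2k}{2k-1}:k\in\Z_{\ge2}\Bigr\}.
\]

\begin{lemma}\label{inf}
If $\alpha\notin\mathcal A$ and $\mathcal L\chi=a+bv/(v-v_0)$ has a rational solution, then $a+b=(\alpha-1)a$.
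\end{lemma}

\begin{proof}
If $\chi\ne0$ has degree $d$, then $\mathcal L\chi$ has degree $d+1$, so $d\le-1$.
Finite poles of $\chi$ can occur only at $0$ and $v_0$.
If $\alpha=1$, there is no pole at $0$, so $\chi=0$ and $a+b=0$.

Let $\alpha\ne1$.
A pole of order $d\ge1$ at $0$ forces $\alpha=1-1/(2d)$.
A pole of order $d\ge2$ at $v_0$ forces $\alpha=2d/(2d-1)$.
Both are excluded, so $\chi=C/(v-v_0)$.
Then $\mathcal L\chi=C(v-1)/(v-v_0)$, which gives $a+b=C=av_0$.
\end{proof}

\begin{proposition}\label{rat}
If $\nu\ne0$ and \eqref{V} has a nonzero rational solution $V$, then {\rm(I2)} or {\rm(I3)} holds.
\end{proposition}

\begin{proof}
By \eqref{top}, the top part of $V$ is $cu^ag^b$ with $\alpha a+b=1$.
If $\alpha\notin\mathcal A$, then \eqref{next} and Lemma~\ref{inf} give $1=\alpha a+b=2(a+b)$, which is impossible for integers.
So $\alpha\in\mathcal A$.

Assume $\alpha\ne1/2$.
Then $3/4\le\alpha\le4/3$ and $2\alpha\notin\Z$.
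By Lemma~\ref{first}, we may take $\mu=-1$ and $\lambda_+=n\in\Z_{\ge2}$, so that $\lambda_-=2\alpha-n$.
The case $n=2$ gives the two sequences in (I3), and $(n,\alpha)=(3,4/3)$ gives the sporadic pair.
We assume that neither case occurs and derive a contradiction.

Now $\lambda_-<0$, so $(0,-1)$ is a saddle.
There is a third equilibrium $E=(1-y_0^2,y_0)$, with $y_0=1-n/\alpha<-1$.
Its eigenvalues are
\[
y_0\pm\sqrt{2\alpha-(2\alpha-1)y_0^2}.
\]
If $\alpha<1$, then $y_0^2>4>2\alpha/(2\alpha-1)$.
If $\alpha>1$, then $\alpha\le6/5$ or $n\ge4$, so $y_0^2\ge9/4>2\alpha/(2\alpha-1)$.
In both cases the eigenvalues are nonreal.

Since $\nu\ne0$, no power of $u$ solves \eqref{V}.
Let $f$ be an irreducible factor of $V$ other than $u$, with cofactor $K$.
By \eqref{cof} and (F2),
\[
f(0,y)=c(y-1)^I(y+1)^\epsilon,\qquad K=I(y+1)+\epsilon(y-1),
\]
with $I\in\Z_{\ge0}$ and $\epsilon\in\{0,1\}$.
By \eqref{top}, the top part of $f$ is a multiple of $u^{a'}g^{b'}$, where $a',b'\ge0$ and $I+\epsilon=2(\alpha a'+b')>0$.
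Hence $K(y_0)<0$, which forces $f(E)=0$.

By (F2), the germ of $\{f=0\}$ at $E$ consists of one or both separatrices.
Accordingly, $K(y_0)$ is one eigenvalue or the sum of the two.
Since $K(y_0)$ is real, the curve contains both separatrices and $K(y_0)=2y_0$.
It follows that $f$ is the only such factor.
Writing $V=cu^\kappa f^e$, we get $\kappa\ell+eK=2y$.

Suppose that $\epsilon=1$.
Then $K(y_0)=2y_0$ gives $I=1$, so $\alpha a'+b'=1$.
But $f$ is irreducible and singular at $E$, so $a'+b'=\deg_uf\ge2$.
This gives $\alpha a'+b'\ge3/2$, a contradiction.

Suppose that $\epsilon=0$.
Evaluating $\kappa\ell+eK=2y$ at $y=-1$ gives $\kappa\lambda_-=1$, that is, $n-2\alpha=1/|\kappa|$.
This requires $n=3$ and $\alpha=2k/(2k-1)$.
Then $n-2\alpha=(2k-3)/(2k-1)$ is in lowest terms, so $k=2$.
This is the excluded case $(n,\alpha)=(3,4/3)$.
\end{proof}

\section{Proofs of Theorems~\ref{suff} and \ref{main}}

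\subsection{The integrable cases}

\begin{proof}[Proof of Theorem~\ref{suff}]
In each case we verify a hypothesis of Lemma~\ref{build}.

\emph{Case} (I1).
If $\alpha=a/b$ with $b\in\N$, then $(p+u/(1-\alpha))^a/u^b$ is a first integral.

\emph{Case} (I2).
A solution of \eqref{V} is
\[
V=u^2-(4\nu y-2\mu)u+(4\nu^2+\mu)(y^2+\mu).
\]

\emph{Case} (I3).
Let $\mu=-1$ and $\eta=y-1$.
If $\lambda_+=2$, put
\[
\xi=\frac u{(\alpha-1)\eta^2},\qquad A=\frac1{2-2\alpha},\qquad B=\frac12-A.
\]
Then $\dot\eta=\eta(2+\eta+(\alpha-1)\eta\xi)$ and $\dot\xi=-\eta\xi(1-\xi)/A$.
Hence
\[
H=\eta\,\xi^A(1-\xi)^B+2A\int\xi^{A-1}(1-\xi)^{B-1}\,d\xi
\]
is a first integral.
For the two sequences we have $A=k$ and $B=k$, respectively.
The primitive can then be chosen as a polynomial in $\xi$ times $(1-\xi)^B$, respectively times $\xi^A$.
So $H^2$ is rational.

For $(\lambda_+,\lambda_-)=(3,-1/3)$ we have $\dot\eta=\eta^2+2\eta+u$ and $\dot u=(6+8\eta/3)u$.
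With $h=u-\eta^2/3$, the polynomials
\[
f_4=h^2-4u\eta,\qquad f_6=h^3-6u\eta h-18u^2
\]
have cofactors $4(\eta+2)$ and $6(\eta+2)$.
So $f_4^3/f_6^2$ is a first integral, and it is nonconstant on $\eta=0$.

\emph{Case} (I4).
Let $2\alpha=-m$ and $N_k=mk+2$, and let $\P_N$ be the space of polynomials in $y$ of degree at most $N$.
The operator
\[
T_k=2k\nu+p\,\partial_y-N_ky
\]
preserves $\P_{N_k}$, and $T_0p=0$.
We construct a nonzero solution of \eqref{rec} with $V_k\in\P_{N_k}$ and
\begin{equation}\label{bound}
|V_k(y)|\le C^{k+1}(1+|y|)^{N_k}.
\end{equation}
The series $V$ then converges on the neighbourhood $C|u|(1+|y|)^m<1$ of $L$.

Let $\mu=0$.
Use the norm $\|\sum a_jy^j\|=\sum|a_j|r^j$ with $r=|\nu|/(m+2)$.
On $\P_N$ we have $\|y^2\partial_y-Ny\|\le Nr$ and $\|\partial_y\|\le N/r$.
Hence $\|T_k^{-1}\|\le1/(k|\nu|)$ for $k\ge1$.
Put $V_0=p$ and $V_k=-T_k^{-1}V_{k-1}'$.
Then $\|V_k\|\le C\|V_{k-1}\|$, which implies \eqref{bound} after enlarging $C$.

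Let $\mu=-1$.
Give $\P_N$ the $\ell^1$ norm in the basis $e_j=(y-1)^j(y+1)^{N-j}$, $0\le j\le N$.
The map $\partial_y:\P_N\to\P_{N-1}$ has norm at most $N$.
The inclusion $\P_N\subset\P_{N+1}$ has norm at most $1$, since $2=(y+1)-(y-1)$.
On $\P_{N_k}$,
\[
T_ke_j=2(k\lambda_++j-1)e_j,\qquad
|k\lambda_++j-1|\ge k\operatorname{dist}(\lambda_+,[-m,0])-1.
\]
If $\lambda_+\notin[-m,0]$, there is thus a largest $\kappa\ge0$ for which $T_\kappa$ is singular on $\P_{N_\kappa}$, and $\|T_k^{-1}\|=O(1/k)$.
Take $V_\kappa\ne0$ in the kernel and $V_k=-T_k^{-1}V_{k-1}'$ for $k>\kappa$.
Again \eqref{bound} follows.

Finally, let $\lambda_+\in(-m,0)$ be a Brjuno number.
Every $T_k$ with $k\ge1$ is invertible on $\P_{N_k}$, so $V_0=p$ determines a formal solution $V$.
Brjuno's theorem \cite{Br} states that a holomorphic planar vector field whose eigenvalue ratio is a Brjuno number is holomorphically linearizable.
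Apply it at $(0,1)$, with diagonalizing coordinates $\zeta_1,\zeta_2$ such that $L=\{\zeta_1=0\}$.
Write the invariant form as
\[
\frac{d\zeta_1\wedge d\zeta_2}{\zeta_1\zeta_2}=\frac{du\wedge dy}{u\widetilde V}.
\]
Then $\widetilde V$ is a local holomorphic solution of \eqref{V} with $\widetilde V(0,y)=cp$, $c\ne0$.

Since $\lambda_+\notin\Q$, each $T_k$ with $k\ge1$ is injective on germs at $y=1$.
Hence $\widetilde V=cV$.
Cauchy's estimates give $|V_k|\le C^{k+1}$ on a disc $|y-1|\le r$.
The maximum principle for $V_k/(y-1)^{N_k}$ outside this disc then gives \eqref{bound}.
\end{proof}

\subsection{Necessity when $\nu\ne0$}

\begin{proof}[Proof of Theorem~\ref{main} for $\nu\ne0$]
Sufficiency is Theorem~\ref{suff}.
For (ii), assume integrability and take $V$ from Proposition~\ref{reduce}.
Lemma~\ref{first} leaves two cases.

\emph{Case 1: $2\alpha\in\Z_{\le1}$.}
Outside (I2), (I4) and (E1), we may assume that $\mu=-1$, $\lambda_+=0$ and $\lambda_-=2\alpha=-m<0$.
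Then $V$ is meromorphic near $L$, and $V_\kappa=cp\,(y+1)^{m\kappa}$ vanishes at $y=1$.
By (F1), an analytic invariant curve other than $L$ passes through the saddle-node $(0,1)$.
By (F2), this curve is the formal centre manifold $y=1-\psi(u)$.
Its invariance equation is
\[
2\psi=u+\psi^2+mu\psi\psi'.
\]
The coefficients of $\psi=\sum_{k\ge1}\psi_ku^k$ are positive, with $\psi_1=1/2$ and $\psi_k\ge m(k-1)\psi_{k-1}/4$.
So $\psi$ diverges, a contradiction.

\emph{Case 2: $2\alpha\notin\Z_{\le1}$, $\mu=-1$ and $\lambda_+\in\Z_{\ge2}$.}
Outside (E2), either $\alpha\in\Q_{>0}$ or $\alpha\notin\Q$.

If $\alpha\in\Q_{>0}$, then $V$ is meromorphic near $L$.
By \eqref{deg}, $\deg V_k\le C-\min(2,2\alpha)k$.
So $V$ is rational by Lemma~\ref{hankel}, and (I3) holds by Proposition~\ref{rat}.

If $\alpha\notin\Q$, then \eqref{deg} gives $\kappa=0$ and $\deg V_k\le2-2k$, and $V_0$ is a multiple of $p$.
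Thus $V\in y^2\C[[v,1/y]]$.
Its top part divided by $g$ is a power series in $v$ annihilated by $X_\infty$, hence a constant.
Therefore, for some $\chi\in\C[[v]]$,
\[
V=cg\Bigl(1+\frac{\chi(v)}y+\cdots\Bigr),\qquad
\frac{uV_u}V=\frac v{v-v_0}+\frac{v\chi'(v)}y+\cdots.
\]
The coefficient of $u^k$ in $uV_u/V$ has degree at most $-2k$ and poles only at $\pm1$.
By Lemma~\ref{hankel}, $uV_u/V$ is rational, so $\chi'$ is rational.
Equation \eqref{next}, with $(a,b)=(0,1)$, now shows that $\chi$ is rational.
This contradicts Lemma~\ref{inf} and proves (ii).

For (i), the case $\alpha\notin\Q$ is excluded by (ii).
For $\alpha\in\Q$, apply Propositions~\ref{reduce}(ii) and \ref{rat}.
\end{proof}

\subsection{Necessity when $\nu=0$}

\begin{proof}[Proof of Theorem~\ref{main} for $\nu=0$]
Let $\alpha\notin\Q$ or $\alpha=1$, and suppose that \eqref{fH} is meromorphically integrable near the axis.
A solution of \eqref{V} is $V=p+u/(1-\alpha)$ in the first case and $V=u$ in the second.

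For $G=\sum G_ku^k\in\M((u))$, the coefficient of $u^k$ in $X_0G$ is
\[
pG_k'+k\alpha p'G_k+G_{k-1}'.
\]
Suppose that $G$ is a nonconstant first integral.
After subtracting a constant, its lowest term is $cp^{-k\alpha}u^k$ with $ck\ne0$.
This is impossible for $\alpha\notin\Q$.
For $\alpha=1$, the next coefficient gives
\begin{equation}\label{res}
(p^{k+1}G_{k+1})'=ckp'/p,
\end{equation}
which is impossible because the right side has a nonzero residue.

So Lemma~\ref{dep} applies, and $q\ge2$.
If $q=2$, then $v_2$ is not in the span of $X$ and $J$, because $v_2F_1=0$ and $JF_1\ne0$.
If $q=3$, then one of $v_2,v_3$ is not in that span.
In both cases some meromorphic field $Y$ commutes with $X$ and has $\sigma(Y)\ne0$, with $\sigma$ as in \eqref{sigma}.
Since $\sigma(Y)$ is a first integral, we may divide by it and assume $\sigma(Y)=1$.

Put $a=Y(u)/u$ and $b=Y(y)$.
Then $Xb=p'b+ua$ and $\ell b-(p+u)a=V$.
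Hence the meromorphic function $G=-b/(p+u)$ satisfies
\begin{equation}\label{time}
XG=\frac{uV}{(p+u)^2}.
\end{equation}

Let $\mu=-1$.
Replace $G$ by its component of weight zero, and subtract a constant so that its lowest term is not a constant.
If $\alpha\notin\Q$, the right side of \eqref{time} is $u/p+O(u^2)$.
So the lowest term of $G$ is $hu/p$, where
\[
ph'+(\alpha-1)p'h=1.
\]
This $h$ is rational, and it has no finite poles since $\alpha\notin\Q$.
But for a polynomial $h$ of degree $d\ge0$ the left side has degree $d+1$, a contradiction.

If $\alpha=1$, the right side of \eqref{time} is $u^2/p^2+O(u^3)$.
Negative powers of $u$ are excluded by \eqref{res}.
Hence $G=cu/p+G_2u^2+\cdots$, where $c$ may vanish, and
\[
(p^2G_2)'=(cp'+1)/p.
\]
The residues $c\pm1/2$ of the right side cannot both vanish.

Let $\mu=0$.
Put $c=2(\alpha-1)$ if $\alpha\ne1$, and $c=-2$ if $\alpha=1$.
A direct computation gives
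\[
X\Bigl(\frac y{p+u}\Bigr)=-1-\frac{cuV}{(p+u)^2}.
\]
So $\Theta=-cG-y/(p+u)$ satisfies $X\Theta=1$.
Expand $\Theta$ at the origin as a series of homogeneous rational functions of $(z,w,y)$.
Expand its part of degree $-1$ in $\C(u,y)((z))$.
The coefficient of $z^0$ has the form $\chi(v)/y$ with $\chi$ rational.
The terms of degree zero and weight zero in $X\Theta=1$ give $\mathcal L\chi=1$.
Lemma~\ref{inf} then yields $\alpha=2$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{double}}

Put $z_1=x_1+\i x_2$, $w_1=s(x_1-\i x_2)$, $z_2=x_3+\i x_4$ and $w_2=x_3-\i x_4$.
Let $u=z_1w_1$, $y=z_2w_2$ and $\gamma=\beta s$.
The vector field $X$ of \eqref{dH} acts on functions of $(u,y)$ as $2X_0$, where now
\[
X_0=u(\nu+u+\alpha y)\partial_u+y(\mu+\gamma u-y)\partial_y.
\]
The substitution $(u,y)\mapsto(-y,-u)$ gives the last sentence of the theorem.
The analogue of \eqref{V} is
\begin{equation}\label{V2}
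X_0V=(u-y)V.
\end{equation}
For $V=\sum_{k\ge\kappa}V_ku^k$ and $p=y(\mu-y)$, it reads
\begin{equation}\label{rec2}
pV_k'+\bigl(k\nu+(k\alpha+1)y\bigr)V_k=-\gamma yV_{k-1}'-(k-2)V_{k-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{double}]
(i) Assume integrability.
Write the form \eqref{vol} as
\[
\varrho=dz_1\wedge dw_1\wedge dz_2\wedge dw_2/(uyW),
\]
so that $XW=2(u-y)W$.
Expand $W$ at the origin as an iterated Laurent series in the four variables, and split it by the weights $(m_1,m_2)$ of the two rotations.
The lowest monomial of a nonzero component is annihilated by the linear part of $X$.
Hence $\i(m_1\omega_1+m_2\omega_2)\in\Z\mu+\Z\nu$, and so $m_1=m_2=0$.

Thus $W$ is invariant under both rotations.
As in Section~2, it is a meromorphic solution $V(u,y)$ of \eqref{V2} near $u=0$.
Its coefficients $V_k$ are rational, as in Section~3.1.

Suppose that $\kappa=1$.
Then $V_1'/V_1=-(\nu+(\alpha+1)y)/p$.
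Since $D\ne0$, this forces $\mu\ne0$, and the numbers
\[
\nu/\mu,\qquad-\alpha-1-\nu/\mu,\qquad\alpha+1
\]
are integers.
Their sum is zero and by hypothesis none is positive, so all vanish.
This gives $D=0$, a contradiction.

So $\kappa\ne1$.
By \eqref{rec2}, the rational function $\chi=(\mu-y)V_{\kappa+1}/V_\kappa-\gamma\kappa$ satisfies
\[
p\chi'+\bigl(\nu+(\alpha+1)y\bigr)\chi=(1-\kappa)\bigl(\mu+(\gamma-1)y\bigr).
\]
It is not constant, because $D\ne0$.
If $\mu=0$, then $\nu\ne0$ and $\chi$ has no finite pole.
If $\mu\ne0$, a pole of order $d$ at $0$ or at $\mu$ requires $d=\nu/\mu$ or $d=-\alpha-1-\nu/\mu$, respectively.
A polynomial solution of degree $d\ge1$ requires $d=\alpha+1$.
The hypotheses exclude all of these.

(ii) Let $N_k=\alpha k+1$.
The operator on the left of \eqref{rec2} is $T_k=k\nu+p\,\partial_y+N_ky$.
It preserves $\P_{N_k}$, and $T_0(\mu-y)=0$.

If $\mu\ne0$, rescale to $\mu=1$ and use the $\ell^1$ norm in the basis $y^j(1-y)^{N_k-j}$.
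In this basis $T_k$ is diagonal, with eigenvalues $k\nu+j$ for $0\le j\le N_k$.
If $\mu=0$, use the norm $\sum|a_j|r^j$ with $r=|\nu|/(2\alpha+2)$.
In both cases $\|T_k^{-1}\|=O(1/k)$ for large $k$, and the operator on the right of \eqref{rec2} has norm $O(k)$.
Starting from the last singular $T_\kappa$, as in case (I4), we obtain a nonzero holomorphic solution $V$ of \eqref{V2} near $u=0$.

The cofactors of $u$, $y$ and $V$ are $\nu+u+\alpha y$, $\mu+\gamma u-y$ and $u-y$.
Their determinant in the basis $1,u,y$ is $-D\ne0$.
Hence some constant combination $\tau$ of $du/u$, $dy/y$ and $dV/V$ satisfies $\tau(X)=1$.
The closed forms
\[
\frac{\iota_{X_0}(du\wedge dy)}{uyV},\qquad\tau,\qquad
\frac{dz_1}{z_1}-\frac{du}{2u}-\i\omega_1\tau,\qquad
\frac{dz_2}{z_2}-\frac{dy}{2y}-\i\omega_2\tau
\]
form a coframe, and their values on $X$ are $0,1,0,0$.
The dual frame commutes and contains $X$.
\end{proof}

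\begin{remark}\label{counter}
Let $\mu=\nu=1$, $\beta=0$ and $\alpha\notin\Q$.
Then $D\ne0$, and
\[
V=(u+(\alpha+1)y)(1-y)/y
\]
solves \eqref{V2}.
By the last paragraph of the proof, \eqref{dH} is rationally integrable for all frequencies.
So the hypothesis $\nu/\mu\notin\N$ cannot be dropped from Theorem~\ref{double}{\rm(i)}.
These parameters satisfy condition {\rm(ii)} of \cite[Theorem~1.4]{AY} as stated in the arXiv version, which therefore needs a restriction of the same kind.
\end{remark}

\end{document}
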